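\documentclass[prb,aps,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Order-$N$ density-functional calculations for metals at zero
temperature below the Monte Carlo cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a linear-scaling scheme for localized nonorthogonal bases that
needs neither a gap nor an electronic temperature. For any short-ranged
three-dimensional Hamiltonian with a bounded density of states at the Fermi
level, it gives the density and the forces with mean error $O(\eps)$ in
$N\eps^{-3/2}$ operations, up to powers of $\ln(1/\eps)$. Multilevel
stochastic methods take $N\eps^{-2}$, and localized selected inversion
$N\eps^{-3}$. The cost falls to $N\eps^{-1}$ with fast matrix multiplication,
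and to $N\eps^{-2/3}$ for sheets without it. A variant has no systematic
error, bounded variance, and an expected cost of exactly order $N$. If the
selfconsistent solution is stable and has a bounded local density of states,
it is reached with the same exponents, in a number of cycles bounded
independently of size and temperature. The stability condition is proved for
Hartree theory with a screened or gated interaction.
\end{abstract}

\maketitle

% INTRODUCTION

Electronic-structure methods whose cost is proportional to the number $N$ of
orbitals usually rest on the decay of the density matrix~\cite{reviews}.
Ordej\'on, Artacho, and Soler~\cite{oas} carried out entire selfconsistent
calculations at that cost by combining strictly localized atomic orbitals with
truncated Wannier-like functions. The truncation is harmless in an insulator.
In a cold metal the decay is only algebraic, and the cost per atom grows as a
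power of $1/\eps$, where $\eps$ is the error tolerated in the density and the
forces. A Fermi smearing of width $\eps$ restores exponential decay over a
length $1/\eps$. Pole expansion and selected inversion~\cite{pexsi},
restricted to that range~\cite{etter}, then cost $\eps^{-3}$ per atom in three
dimensions. Stochastic density-functional theory (DFT)~\cite{sdft} has the
same exponent, since it filters $\eps^{-2}$ random vectors with a polynomial
of degree $1/\eps$. Several techniques reduce its noise~\cite{noise}, and the
multilevel scheme of Quan and Chen~\cite{quan} removes the dependence on
temperature, leaving the Monte Carlo cost $\eps^{-2}$. Wang {\it et
al.}~\cite{wang} need only $\eps^{-6/5}$ vectors when the density matrix
decays as in a clean metal, but each vector must still be filtered. To our
knowledge, no exponent below 2 has been established for general
three-dimensional metals.

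Here we obtain the exponent $3/2$ with ordinary linear algebra, and 1 with
fast matrix multiplication, without assuming periodicity or any law of decay.
The poles of the Fermi function far from the real axis are treated by
elimination in boxes. The others are sampled with an estimator quadratic in
the Green function, whose noise vanishes as the real axis is approached. The
closest construction is the frequency splitting of Giusti {\it et
al.}~\cite{giusti} in lattice gauge theory. From it we take the ideas of
dividing a propagator into scales, of placing the noise between two
propagators, and of treating the shortest scales deterministically. What is
added here is a bound on the variance in terms of the local density of states,
the exponents that follow when it is balanced against elimination, and their
extension to the selfconsistent problem. All results are analytical, and
errors are measured against exact diagonalization in the same basis.

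% METHOD

We consider $N$ real, strictly localized orbitals in a cubic cell ($d=3$) or a
square slab of bounded thickness ($d=2$), periodic or not. The volume is
$O(N)$ and the number of orbitals in any unit volume is bounded. Two orbitals
are neighbors, $\mu\sim\nu$, if their centers are within a fixed distance
$r_0$, and a matrix is called sparse if it connects only neighbors. The
Hamiltonian $H$ and the overlap $S$ are real, symmetric, and sparse, and are
built in $O(N)$ operations~\cite{oas}. The eigenvalues of $S$ lie between two
fixed positive numbers. Energies are measured from the Fermi level, which is
given for the moment, in units such that the solutions of
$Hc_i=\lambda_iSc_i$, $c_i^TSc_j=\delta_{ij}$, have $|\lambda_i|\le1$. Spin is
omitted. The letters $C$ and $c$ denote positive constants that depend on
these fixed data, but not on $N$, $\eps$, or the temperature $T\in[0,1]$. We
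take $\eps=2^{-J}$ with an integer $J\ge2$, and $\tilde O$ hides powers of
$\ln(1/\eps)$. Costs are counted in exact arithmetic operations~\cite{model}.

For a function $g$ we write $g[H]=\sum_ig(\lambda_i)c_ic_i^T$. Its elements
are at most $C\max|g|$, and if $|g|\le h$ then
\begin{equation}
|g[H]_{\mu\nu}|\le\tfrac12\left(h[H]_{\mu\mu}+h[H]_{\nu\nu}\right).
\label{dom}
\end{equation}
The density and energy-density matrices are $\rho=f_T[H]$ and
$E=(\lambda f_T)[H]$, where $f_T$ is the Fermi function. At $T=0$, states
exactly at the Fermi level may have any occupation in $[0,1]$. The density,
the band energy, and the forces involve only elements between neighbors, so
that errors are measured by
\begin{equation}
|A|_p=\Big(\frac1N\sum_{\mu\sim\nu}|A_{\mu\nu}|^p\Big)^{1/p},\qquad p=1,2.
\end{equation}
With $G(y)=(H-iyS)^{-1}$, the quantity
\begin{equation}
D_\mu(y)=\im G_{\mu\mu}(y)=\sum_i\frac{y\,c_{\mu i}^2}{\lambda_i^2+y^2}
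\end{equation}
is $\pi$ times the local density of states at the Fermi level, broadened by
$y$. The only spectral assumption is that, for some $D\ge1$,
\begin{equation}
\bar D_p(y)\equiv\Big(\frac1N\sum_\mu D_\mu(y)^p\Big)^{1/p}\le D
\quad(\eps\le y\le1).
\label{hyp}
\end{equation}
For $p=1$ this concerns only the total density of states, since
$\bar D_1(y)\le CN^{-1}\sum_iy/(\lambda_i^2+y^2)$. By the maximal inequality
for Poisson integrals~\cite{maximal}, {\it every} Hamiltonian of our class
then satisfies Eq.~(\ref{hyp}) for all $\eps$, except for a set of Fermi
levels of measure at most $C/D$.

Let dense matrices of order $s$ be multiplied in $O(s^\omega)$ operations,
with $2<\omega\le3$, and let $\langle\cdots\rangle$ be the average over the
random numbers of the algorithm. The main result is the following. {\it If
Eq.~(\ref{hyp}) holds for $p=1$ or $p=2$, then at any temperature, including
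$T=0$, one can compute sparse matrices $\hat\rho$ and $\hat E$ with
\begin{equation}
\langle|\hat\rho-\rho|_p^p\rangle^{1/p}
+\langle|\hat E-E|_p^p\rangle^{1/p}\le CD\eps
\label{main}
\end{equation}
in $\tilde O(N\eps^{-\alpha})$ operations, where}
\begin{equation}
\alpha=\begin{cases}\max(1,\ \omega-3/2)&d=3,\\ 2-4/\omega&d=2.\end{cases}
\label{alpha}
\end{equation}
Ordinary multiplication gives $\alpha=3/2$ and $2/3$. Known algorithms with
$\omega<2.38$~\cite{fast} give $\alpha=1$ in three dimensions.

We first raise the temperature to $T'=\max(T,\eps)$. Since
$|f_{T'}-f_T|\le e^{-|\lambda|/\eps}\le C\eps^2/(\lambda^2+\eps^2)$,
Eq.~(\ref{dom}) shows that the matrices $\rho'$ and $E'$ at $T'$ obey
\begin{equation}
|\rho'-\rho|_p+|E'-E|_p\le C\eps\,\bar D_p(\eps).
\label{bias}
\end{equation}
Let $m(y)$ be $2\pi T'$ times the number of positive Matsubara frequencies
$\pi T',3\pi T',\dots$ not exceeding $y$. It vanishes for $y\le\eps$, and
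$m(y)\le2y$. The Matsubara sum reads
$f_{T'}=\frac12-\frac1\pi\int\re(\lambda-iy)^{-1}dm(y)$. We fix a power of two
$\eta\in[\eps,1]$ and integrate by parts below $\eta$, using
$\partial_y\re(\lambda-iy)^{-1}=-\im(\lambda-iy)^{-2}$:
\begin{align}
f_{T'}(\lambda)&=f^>(\lambda)
-\frac1\pi\int_\eps^\eta m(y)\im\frac1{(\lambda-iy)^2}\,dy,
\label{split}\\
f^>(\lambda)&=\frac12-\frac{m(\eta)}\pi\frac\lambda{\lambda^2+\eta^2}
-\frac1\pi\int_{y>\eta}\frac{\lambda\,dm(y)}{\lambda^2+y^2}.
\label{high}
\end{align}

The integral in Eq.~(\ref{split}) is divided into at most $J$ octaves
$[a,2a]$, with $a=\eps,2\eps,\dots,\eta/2$. To take one sample of an octave we
draw $y$ uniformly from it, draw a vector $\xi$ of independent random signs,
and solve for $\psi=G(y)\xi$ and $\chi=G(y)S\xi$. For neighboring orbitals we
then form
\begin{align}
X_{\mu\nu}&=-\frac{a\,m(y)}\pi\,\im(\chi_\mu\psi_\nu),\nonumber\\
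Y_{\mu\nu}&=-\frac{2ay\,m(y)}\pi\,\re\chi_\mu\,\re\psi_\nu .
\label{est}
\end{align}
Because $G$ is symmetric, the average of $\chi\psi^T$ over $\xi$ is
$GSG=(\lambda-iy)^{-2}[H]$, so that $\langle X\rangle$ is the contribution of
the octave to $\rho'$. In the same way $\langle Y\rangle$ is its contribution
to $E'$, since $2y[\re(\lambda-iy)^{-1}]^2=\lambda\im(\lambda-iy)^{-2}$.

The merit of Eq.~(\ref{est}) is its small variance. At fixed $y$, the mean
squares of $|\psi_\mu|$ and $|\chi_\mu|$ are $(GG^\dagger)_{\mu\mu}$ and
$(GS^2G^\dagger)_{\mu\mu}$. Both are at most
\begin{equation}
C\,(GSG^\dagger)_{\mu\mu}=C\,D_\mu(y)/y .
\end{equation}
Any linear combination $z$ of independent signs has
$\langle|z|^4\rangle\le3\langle|z|^2\rangle^2$. The Schwarz inequality
therefore gives
$\langle|\chi_\mu\psi_\nu|^2\rangle\le CD_\mu(y)D_\nu(y)/y^2$. Within the
octave $m(y)\le4a$ and $D_\mu(y)\le2D_\mu(a)$, and hence
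\begin{equation}
\langle X_{\mu\nu}^2+Y_{\mu\nu}^2\rangle^{1/2}\le Ca\,[D_\mu(a)+D_\nu(a)].
\label{var}
\end{equation}
The octaves nearest to the real axis, where the linear systems are hardest,
thus need the fewest samples. We average
\begin{equation}
k_a=(KJa/\eps)^2
\end{equation}
independent samples in each. The integer $K$ equals 1 for now and will be used
later for oversampling. Each octave has a statistical error of at most
$C\eps\bar D_p(a)/(KJ)$. The remaining numerical errors will be kept below
$C\eps/K$, and $\bar D_p(1)\ge c$, so that the triangle inequality yields
\begin{equation}
\langle|\hat\rho-\rho'|_p^p\rangle^{1/p}\le
\frac{C\eps}K\max_{\eps\le y\le1}\bar D_p(y),
\label{stat}
\end{equation}
and the same for $\hat E-E'$. Equations (\ref{bias}) and (\ref{stat}) give
Eq.~(\ref{main}). It remains to evaluate $f^>[H]$ and to solve the linear
systems within the stated cost.

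The function $f^>$ is reduced to a few poles by grouping the frequencies in
octaves, as in Ref.~\cite{poles}. Let $\delta$ be a small tolerance, a power
of two. Dropping $y>1/\delta$ from Eq.~(\ref{high}) changes it by $O(\delta)$.
On each remaining octave we use the $q$-point Gauss rule of the positive
measure $dm$, or the measure itself if it has at most $q$ points. As a
function of $y$, the integrand is analytic and bounded by $2/a$ in the disk
$|y-3a/2|\le a$. On the octave it therefore differs from its Taylor polynomial
of degree $2q-1$ by at most $4^{1-q}/a$. The mass of the octave is at most
$4a$, so that the quadrature error is at most $32\times4^{-q}$. For
$\lambda f^>$ we use $\lambda\re(\lambda-iy)^{-1}=1-y\im(\lambda-iy)^{-1}$.
The leftover functions 1 and $\lambda$ have coefficients $O(1/\delta)$. To
within $\delta^2$ they equal $y\im(\lambda-iy)^{-1}$ and
$y^2\re(\lambda-iy)^{-1}$ at $y=1/\delta$. Up to $O(\delta)$, both $f^>[H]$
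and $(\lambda f^>)[H]$ are thus combinations of the real and imaginary parts
of $O[\ln^2(\eta\delta)]$ Green functions with $\eta\le y\le1/\delta$, with
coefficients $O(\delta^{-2})$. We take $\delta$ of order $\eps/K$.

These Green functions are computed in buffered boxes, in the manner of
divide-and-conquer methods~\cite{yang}. We divide the cell into boxes $\Omega$
of side comparable to $b\ge r_0$, and enlarge each by a margin $b$ to obtain
$\Omega^+$. A cell smaller than this is kept as a single box. Let $A=H-iyS$,
let $\Pi_\Omega$ select the orbitals of $\Omega$, and let $A_{\Omega^+}$ be
the principal submatrix on $\Omega^+$. We define
\begin{equation}
\tilde G(y)=\sum_\Omega\Pi_\Omega A_{\Omega^+}^{-1}\Pi_{\Omega^+},
\end{equation}
for which
\begin{equation}
\tilde GA-1=\sum_\Omega\Pi_\Omega A_{\Omega^+}^{-1}\Pi_{\Omega^+}
A\,(1-\Pi_{\Omega^+}).
\label{resid}
\end{equation}
Since $-\im v^\dagger Av\ge cy\,v^\dagger v$, the inverses of $A$ and of its
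principal submatrices have norm at most $C/y$. Following Combes and
Thomas~\cite{ct}, we conjugate $A_{\Omega^+}$ with the diagonal matrix
$\exp[\theta\,{\rm dist}(\mu,\Omega)]$. For $\theta\le1$ this changes it by at
most $C\theta(1+y)$ in norm, so that the bound $C/y$ on the inverse survives
for $\theta=c\min(y,1)$. The orbitals coupled to the outside of $\Omega^+$ are
at least $b-r_0$ away from $\Omega$. Each term of Eq.~(\ref{resid}) thus has
norm at most $C(1+y)y^{-1}e^{-\theta b}$. The terms occupy disjoint rows, and
each column occurs in a bounded number of them, whence
\begin{equation}
\|\tilde G(y)-G(y)\|\le C(1+y)\,y^{-2}e^{-\theta b}.
\label{box}
\end{equation}
A margin $b=\tilde O(1/\theta)$ makes this smaller than any prescribed power
of $\eps$, for every $N$.

Each $A_{\Omega^+}$ is factorized by nested dissection~\cite{nd}, cutting it
recursively with slabs of thickness $r_0$. A sub-box of side $\ell$ has
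$O(\ell^{d-1})$ orbitals in its separator and boundary. Eliminating the
separator takes a bounded number of dense products and inversions of that
order. So does the backward recursion~\cite{et,pexsi} that gives the inverse
on the same orbitals, and thereby on all pairs of neighbors. No pivot block is
singular, because Schur complements inherit the definite imaginary part of
$A$. The work per unit volume at scale $\ell$ is $O(\ell^{(d-1)\omega-d})$.
Summing over the dyadic scales up to $O(b)$, we find that for $y\ge\zeta$,
with $\zeta\le1$, the factors and the neighbor elements of $\tilde G(y)$ cost
\begin{equation}
\tilde O\big(N\zeta^{\,d-(d-1)\omega}\big).
\label{factor}
\end{equation}
Once the factors are known, $\tilde G(\zeta)$ is applied to $k$ vectors in
\begin{equation}
\begin{array}{ll}
\tilde O(Nk)&(d=2),\\[2pt]
\tilde O\big(Nk\max(1,\zeta^{5-2\omega})\big)&(d=3,\ k\ge\zeta^{-2})
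\end{array}
\label{apply}
\end{equation}
operations. Indeed, for $d=2$ a sub-box costs $O(\ell^2)$ per vector. For
$d=3$ the vectors are processed in groups of $\ell^2$, at a cost
$O(\ell^{2\omega-2})$ per vector and sub-box. Padding a group with zeros loses
only logarithms, because $\ell^2=\tilde O(k)$.

The random vectors require $G(y)$ at smaller $y$, where a factorization would
be too expensive. We use instead one at a larger shift $\zeta\ge y$, as is
done for the Helmholtz equation~\cite{shift}, and iterate from $\psi=0$
\begin{equation}
\psi\leftarrow\tilde G(\zeta)\,[\,\xi-i(\zeta-y)S\psi\,],
\label{iter}
\end{equation}
and similarly for $\chi$. With $G$ in place of $\tilde G$ the fixed point is
$G(y)\xi$. In the norm $(\psi^\dagger S\psi)^{1/2}$ the matrix $G(\zeta)S$ is
bounded by $1/\zeta$, and the map contracts by a factor $1-y/\zeta$. When
Eq.~(\ref{box}) is a high enough power of $\eps$, the actual map contracts by
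$1-y/(2\zeta)$. After $\tilde O(\zeta/y)$ steps it has applied to $\xi$ a
matrix that differs from $G(y)$, in norm, by any prescribed power of $\eps$.
The signs in $\xi$ being independent, each component of the resulting error
has a fourth moment bounded by three times the fourth power of that norm. The
effect on Eq.~(\ref{est}) is then negligible, uniformly in $N$. All the
samples of an octave share the same $\tilde G(\zeta)$ and are iterated
together, although their values of $y$ differ.

We can now add up the work. For $d=3$ we choose
$\eps^{1/2}/2<\eta\le\eps^{1/2}$, and $\zeta=\eps/a$ for the octave $a$. Then
$y\le\eta\le\zeta\le1$ and $k_a\ge\zeta^{-2}$. By Eq.~(\ref{factor}), all the
factorizations, including those for $f^>$, cost
$\tilde O(N\eps^{3/2-\omega})$. By Eq.~(\ref{apply}), the iterations of one
octave cost, up to logarithms,
\begin{equation}
N\frac{a^2}{\eps^2}\,\frac\zeta a\,\max(1,\zeta^{5-2\omega})
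\le\frac{CN}\eps\max(1,\eps^{5/2-\omega}).
\end{equation}
For $d=2$ we choose $\zeta=\eta$ within a factor of two of $\eps^{2/\omega}$.
The factorizations cost $\tilde O(N\eta^{2-\omega})$ and an octave costs
$\tilde O(Na\eta/\eps^2)$. Since $a<\eta$, both are
$\tilde O(N\eps^{4/\omega-2})$. Forming Eq.~(\ref{est}) adds only $O(N)$ per
sample. This proves Eq.~(\ref{alpha}).

\begin{table}
\caption{Exponent $\alpha$ in the cost $N\eps^{-\alpha}$ of the density and
forces of a metal at $T=0$, logarithms omitted. The entries for earlier
methods are our evaluation of their costs with a polynomial degree or a
localization radius of order $1/\eps$. Gradient probing assumes in addition
the decay of a clean metal. The last two rows use fast matrix multiplication.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
&$d=3$&$d=2$\\ \hline
Stochastic DFT~\cite{sdft}&3&3\\
Localized inversion~\cite{pexsi,etter}&3&1\\
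Gradient probing~\cite{wang}&11/5&2\\
Multilevel sampling~\cite{quan}&2&2\\
This work&3/2&2/3\\ \hline
Localized inversion&$2\omega-3$&$\omega-2$\\
This work&$\max(1,\omega-\frac32)$&$2-4/\omega$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} compares the exponents. Those found here are the smaller
ones for every $\omega>2$. The comparison refers to the class defined by
Eq.~(\ref{hyp}), in which the smearing error can be of first order, as happens
when the density of states has a step at the Fermi level. A smooth density of
states allows a wider smearing and makes the earlier methods cheaper. With a
fixed gap or a fixed $T>0$, truncation alone converges exponentially.

% FORCES

For molecular dynamics with a stochastic thermostat it may be preferable to
accept noise in the forces and to have no systematic error. {\it If
$\bar D_2(y)\le D$ for all $0<y\le1$, then at any $T$ there are estimators
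whose neighbor elements have exactly the means $\rho_{\mu\nu}$ and
$E_{\mu\nu}$, with $\langle|\hat\rho|_2^2+|\hat E|_2^2\rangle\le CD^2$ and
with expected cost $O(N)$.} No smearing width, localization radius, or
logarithm is left. At a given Hamiltonian the band force,
\begin{equation}
{\bf F}_I=-\sum_{\mu\nu}\Big(\rho_{\mu\nu}
\frac{\partial H_{\mu\nu}}{\partial{\bf R}_I}
-E_{\mu\nu}\frac{\partial S_{\mu\nu}}{\partial{\bf R}_I}\Big),
\end{equation}
is linear in these elements, and is therefore unbiased as well.

To see this we use the randomized truncation of Rhee and Glynn~\cite{rg}. We
take $\eta=1$ and keep the true temperature, so that the integral in
Eq.~(\ref{split}) starts at zero and $m(y)=y$ if $T=0$. For $j,l\ge1$, let
$X^{j,l}$ be one sample of the octave $a=2^{-j}$, computed from
Eq.~(\ref{iter}) with $\zeta=1$ and with an error $2^{-l}$ in the norm of
$G(y)$. Since $\|G(y)\|\le C/a$, its elements differ from those of the exact
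sample by at most $Ca2^{-l}$ in root mean square. Let $X^{0,l}$ be $f^>[H]$
computed to tolerance $2^{-l}$, and let $X^{j,0}=0$. We form
$\Delta^{j,l}=X^{j,l}-X^{j,l-1}$ with the same $y$ and $\xi$ in both terms.
Using Eq.~(\ref{var}) for $l=1$, we have
\begin{equation}
\langle|\Delta^{j,l}|_2^2\rangle\le CD^2\,4^{-j-l},\qquad
\sum_{j,l}\langle\Delta^{j,l}_{\mu\nu}\rangle=\rho_{\mu\nu},
\end{equation}
and $\Delta^{j,l}$ costs at most $CN2^j(j+l)^C$. We draw a single pair $(j,l)$
with probability $w_{jl}\propto2^{-3j/2-l}$ and return
$\hat\rho=\Delta^{j,l}/w_{jl}$. Its mean is $\rho$, its mean square is at most
$CD^2\sum2^{-j/2-l}$, and its expected cost is at most
$CN\sum2^{-j/2-l}(j+l)^C$. Both series converge. The argument for $\hat E$ is
identical.

% SELFCONSISTENCY

Selfconsistency raises a further difficulty. A bound on the density of states
is a natural assumption for the converged Hamiltonian $H^*$, but not for the
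noisy Hamiltonians met on the way. We now show that the first controls the
others. Suppose that, for $H^*$,
\begin{equation}
\max_\mu D_\mu(y)\le D\qquad(\eps\le y\le1),
\label{hyp2}
\end{equation}
and put $L=D\ln(1/\eps)$. {\it For every sparse symmetric $U$, and at any
common temperature, the matrices of $H^*+U$ and of $H^*$ satisfy
\begin{equation}
|\rho-\rho^*|_2+|E-E^*|_2\le CL\,(|U|_2+\eps),
\label{resp}
\end{equation}
and the density of states of $H^*+U$ satisfies}
\begin{equation}
\bar D_2(y)\le CL\,(1+|U|_2/y)\qquad(y\ge\eps).
\label{dos}
\end{equation}

The proof bounds the change of density by the energy needed to disturb the
Fermi sea, an idea used for the free gas in Ref.~\cite{flls}. We write
$\bar A=S^{-1/2}AS^{-1/2}$ and $Q=S^{1/2}(\rho-\rho^*)S^{1/2}$. Let $e_i$ and
$e_j'$ be orthonormal eigenvectors of $\bar H^*$ and $\bar H^*+\bar U$, with
energies $\lambda_i,\lambda_j'$ and occupations $f_i,f_j'$. Then
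\begin{align}
e_i^TQ\,e_j'&=(f_j'-f_i)\,e_i^Te_j',\nonumber\\
e_i^T\bar U e_j'&=(\lambda_j'-\lambda_i)\,e_i^Te_j'.
\label{two}
\end{align}
The occupations obey $(f'-f)(\lambda'-\lambda)\le0$ and
\begin{equation}
|\lambda|\,|f'-f|\le|\lambda'-\lambda| .
\label{scalar}
\end{equation}
This is obvious if $|\lambda'-\lambda|\ge|\lambda|$. Otherwise the two
energies have the same sign, say positive. The Fermi function is convex there,
so that its chord from $\lambda$ to $\lambda'$ is no steeper than the chord
from 0 to $\lambda$, whose slope is at most $1/\lambda$ in magnitude.
Equation (\ref{scalar}) implies
$|\lambda'f'-\lambda f|\le2|\lambda'-\lambda|$, and the same expansion as in
Eq.~(\ref{two}) gives $|E-E^*|_2\le C|U|_2$. Summing over $i$ and $j$, we also
obtain
\begin{equation}
0\le\tr|\bar H^*|Q^2\le-\tr\bar UQ .
\label{mono}
\end{equation}

Now let $W=\max(|\bar H^*|,\eps)$, $Z^2=\tr WQ^2$, and
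$M=S^{-1/2}W^{-1}S^{-1/2}$. We have
$1/\max(|\lambda|,\eps)\le4\sum_yy/(\lambda^2+y^2)$, the sum running over
$y=\eps,2\eps,\dots,1$. By Eqs.~(\ref{dom}) and (\ref{hyp2}), all elements of
$M$ are then at most $CL$. A sparse symmetric $A$ has a bounded number of
elements in each column, so that
$\tr\bar AW^{-1}\bar A=\tr S^{-1}AMA\le CLN|A|_2^2$. The Schwarz inequality
gives
\begin{equation}
|\tr A(\rho-\rho^*)|=|\tr\bar AQ|\le C\sqrt{LN}\,|A|_2\,Z .
\label{schwarz}
\end{equation}
At most $CDN\eps$ levels have $|\lambda_i|<\eps$, and $\|Q\|\le1$. Hence
Eq.~(\ref{mono}) and Eq.~(\ref{schwarz}) with $A=U$ yield
\begin{equation}
Z^2\le C\sqrt{LN}\,|U|_2\,Z+CDN\eps^2,
\end{equation}
and therefore $Z\le C\sqrt{LN}(|U|_2+\eps)$. Taking for $A$ in
Eq.~(\ref{schwarz}) the neighbor elements of $\rho-\rho^*$ completes the proof
of Eq.~(\ref{resp}).

For Eq.~(\ref{dos}), let $g_s$ be the indicator function of $|\lambda|\le s$.
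The matrix $g_s[H^*+U]$ is the difference of the zero-temperature density
matrices of $H^*+U\mp sS$. By Eq.~(\ref{resp}), its norm $|\cdot|_2$ is at
most $CL(|U|_2+s+\eps)$. Inserting this in
\begin{equation}
\frac y{\lambda^2+y^2}=\int_0^\infty g_s(\lambda)\,
\frac{2ys\,ds}{(s^2+y^2)^2}
\end{equation}
gives $\bar D_2(y)\le CL[(|U|_2+\eps)/y+\pi/2]$, as required.

As in Ref.~\cite{oas}, the selfconsistent part $V$ of the potential and the
density $n$ are represented on a grid of fixed spacing, and the matrix of $V$
is obtained by summation on that grid. Let $(u,v)$ be the grid integral of
$uv$ divided by $N$, and $\|u\|^2=(u,u)$. The orbitals being bounded and
localized, a change $u$ of the potential produces a sparse $U$ with
$|U|_2\le C\|u\|$. Likewise $\|n-n^*\|\le C|\rho-\rho^*|_2$. The Kohn-Sham
equations are
\begin{equation}
B\,[V-V_{\rm XC}(n)]=n-n_0 ,
\label{ks}
\end{equation}
where $B=-\nabla^2/4\pi$ in finite differences and $n_0$ is the density of the
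neutral atoms. We assume that $V_{\rm XC}$ is a Lipschitz
function~\cite{lda}. In a periodic cell Eq.~(\ref{ks}) imposes neutrality. If
$S$ is summed on the same grid, a constant in $V$ is a shift of the Fermi
level, which is thus determined together with the potential.

Let $V^*$ be a solution at temperature $T$. We restrict $V$ at each grid point
to an interval containing $V^*$, these intervals being uniformly bounded, and
choose the energy unit so that $|\lambda_i|\le1$ for all such $V$. The
residual is
\begin{equation}
R(V)=P\,\{B\,[V-V_{\rm XC}(n)]-n+n_0\},
\end{equation}
where $n$ is the density of $V$ at temperature $T'$. Here $P$ is a fixed
preconditioner of bounded norm that can be applied in $O(N)$ operations. We
call the solution stable if there are $0<\sigma\le1$ and $\Lambda\ge1$ such
that, for all allowed $V=V^*+u$,
\begin{equation}
(u,R(V))\ge\sigma\|u\|^2-\Lambda\eps^2 .
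\label{stab}
\end{equation}
This holds whenever linear mixing with exact diagonalization contracts toward
the solution. Indeed, $\|u-\tau_0R\|\le(1-\gamma)\|u\|+C\eps$ implies
$\tau_0(u,R)\ge\gamma\|u\|^2-C\eps\|u\|$.

One cycle of our method evaluates the residual $\hat R$ with a fresh estimate
$\hat\rho$, replaces $V$ by $V-\tau\hat R$, and clips the result to the
allowed intervals. Stochastic selfconsistency loops have been analyzed
before~\cite{scf} with ordinary sampling. For the present one we have the
following result. {\it Under Eqs.~(\ref{hyp2}) and (\ref{stab}), and from any
allowed starting potential, $O[D^2\sigma^{-2}\ln^3(1/\eps)]$ cycles give the
selfconsistent $V$, $\rho$, and $E$ with root-mean-square error at most
$CL(\Lambda/\sigma)^{1/2}\eps$. For fixed $D$ and $\sigma$ the total cost is
$\tilde O(N\eps^{-\alpha})$.}

To prove it we note that Eqs.~(\ref{bias}) and (\ref{resp}) give
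$\|R\|\le L_1(\|u\|+\eps)$, with $L_1=CL\ge1$. At given $V$,
Eqs.~(\ref{stat}) and (\ref{dos}) give
\begin{equation}
\langle\|\hat R-R\|^2\rangle^{1/2}\le\frac{CL}K\,(\|u\|+\eps).
\end{equation}
This bound decreases with the error itself, so that the same numbers of
samples serve in every cycle. We choose $K=O(L/\sigma)$ to make the prefactor
at most $\sigma/4$, which multiplies the cost of a cycle by $K^2$, up to
logarithms. We also take $\tau=\sigma/(32L_1^2)$. Clipping cannot increase
$\|u\|$, and the next error $u'$ obeys
\begin{align}
\langle\|u'\|^2\rangle\le{}&\|u\|^2-2\tau(\sigma\|u\|^2-\Lambda\eps^2)
\nonumber\\
&+\tfrac12\tau\sigma\|u\|(\|u\|+\eps)+4\tau^2L_1^2(\|u\|+\eps)^2\nonumber\\
\le{}&(1-\tau\sigma)\|u\|^2+3\tau\Lambda\eps^2 .
\end{align}
After $C(\tau\sigma)^{-1}\ln(1/\eps)$ cycles,
$\langle\|u\|^2\rangle\le4\Lambda\eps^2/\sigma$. A last evaluation of
$\hat\rho$ and $\hat E$ has the stated error, by Eqs.~(\ref{bias}),
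(\ref{stat}), (\ref{resp}), and (\ref{dos}). The selfconsistent forces of
Ref.~\cite{oas} are local sums of terms linear in $\rho$, $E$, or the Hartree
potential, or bilinear in $\rho$ and $V$. Since $V$ and $\rho^*$ are bounded,
their error per atom is of the same order.

The stability condition can be proved for Hartree theory ($V_{\rm XC}=0$,
$P=1$) at a fixed Fermi level whenever $B\ge2\sigma$. This covers the Yukawa
interaction, $B=(\kappa^2-\nabla^2)/4\pi$. By the Poincar\'e inequality it
also covers the Coulomb interaction in a slab between grounded plates. Let
$n'$ be the density of $V^*$ at $T'$, so that $R=Bu-(n-n')-(n'-n^*)$.
Equation (\ref{mono}) gives $(u,n-n')\le0$, and Eq.~(\ref{bias}) gives
$\|n'-n^*\|\le CD\eps$. Thus
\begin{equation}
(u,R)\ge2\sigma\|u\|^2-CD\eps\|u\|\ge\sigma\|u\|^2-\frac{CD^2}\sigma\eps^2 .
\end{equation}
In these cases the convergence is global, and Eq.~(\ref{hyp2}) is the only
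spectral assumption. For the bare Coulomb interaction in bulk,
Eq.~(\ref{stab}) expresses the metallic screening on which Kerker
mixing~\cite{kerker} relies. We have not derived it in that case, nor in the
presence of exchange and correlation, where it remains a hypothesis. The bound
(\ref{alpha}) for a single Hamiltonian does not depend on it.

In conclusion, the density and forces of a metal at zero temperature can be
computed in a localized basis with linear scaling and with a cost per atom
that grows more slowly than that of Monte Carlo sampling. The exponent is
$3/2$ in bulk and $2/3$ in sheets, and it is preserved by the selfconsistency
loop under the conditions stated. The scheme has not been implemented. Its
prefactors, its behavior under rounding, and the optimality of the exponents
remain to be studied.

\begin{thebibliography}{99}

\bibitem{reviews} S. Goedecker, Rev. Mod. Phys. {\bf 71}, 1085 (1999);
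D. R. Bowler and T. Miyazaki, Rep. Prog. Phys. {\bf 75}, 036503 (2012).

\bibitem{oas} P. Ordej\'on, E. Artacho, and J. M. Soler,
Phys. Rev. B {\bf 53}, R10441 (1996).

\bibitem{pexsi} L. Lin, M. Chen, C. Yang, and L. He, J. Phys.: Condens. Matter
{\bf 25}, 295501 (2013); L. Lin, A. Garc\'{\i}a, G. Huhs, and C. Yang,
{\it ibid.} {\bf 26}, 305503 (2014).

\bibitem{etter} S. Etter, arXiv:2001.06211.

\bibitem{sdft} R. Baer, D. Neuhauser, and E. Rabani, Phys. Rev. Lett.
{\bf 111}, 106402 (2013); Y. Cytter, E. Rabani, D. Neuhauser, and R. Baer,
Phys. Rev. B {\bf 97}, 115207 (2018).

\bibitem{noise} M. Chen, R. Baer, D. Neuhauser, and E. Rabani, J. Chem. Phys.
{\bf 151}, 114116 (2019) (energy windows); M. Nguyen {\it et al.},
arXiv:2107.06218 (tempering); A. J. White and L. A. Collins, Phys. Rev. Lett.
{\bf 125}, 055002 (2020) (mixed stochastic and deterministic orbitals).

\bibitem{quan} X. Quan and H. Chen, arXiv:2512.04860.

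\bibitem{wang} Z. Wang, G.-W. Chern, C. D. Batista, and K. Barros,
J. Chem. Phys. {\bf 148}, 094107 (2018). Their gradient estimator also places
the noise between two functions of $H$. With $k$ colored vectors its error in
a clean metal scales as $k^{-(d+2)/2d}$.

\bibitem{giusti} L. Giusti, T. Harris, A. Nada, and S. Schaefer,
Eur. Phys. J. C {\bf 79}, 586 (2019).

\bibitem{model} Drawing a random number counts as one operation. Quadrature
nodes and weights, which do not depend on $H$, $S$, or $N$, are regarded as
tabulated.

\bibitem{maximal} For a probability measure $\nu$ on the line, the set of $x$
with $\sup_{y>0}\int y\,d\nu(\lambda)/[(\lambda-x)^2+y^2]>t$ has Lebesgue
measure at most $C/t$. See J. B. Garnett, {\it Bounded Analytic Functions}
(Academic, New York, 1981), Chap.~I.

\bibitem{fast} D. Coppersmith and S. Winograd, J. Symb. Comput. {\bf 9}, 251
(1990). Block inversion has the same exponent as multiplication: V. Strassen,
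Numer. Math. {\bf 13}, 354 (1969).

\bibitem{poles} L. Lin, J. Lu, R. Car, and W. E, Phys. Rev. B {\bf 79}, 115133
(2009); L. Lin, J. Lu, L. Ying, and W. E, arXiv:0906.1319.

\bibitem{yang} W. Yang, Phys. Rev. Lett. {\bf 66}, 1438 (1991). The form of
$\tilde G$ is that of X.-C. Cai and M. Sarkis, SIAM J. Sci. Comput. {\bf 21},
792 (1999).

\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).

\bibitem{nd} A. George, SIAM J. Numer. Anal. {\bf 10}, 345 (1973);
R. J. Lipton, D. J. Rose, and R. E. Tarjan, {\it ibid.} {\bf 16}, 346 (1979).

\bibitem{et} A. M. Erisman and W. F. Tinney, Commun. ACM {\bf 18}, 177 (1975).

\bibitem{shift} Y. A. Erlangga, C. Vuik, and C. W. Oosterlee,
Appl. Numer. Math. {\bf 50}, 409 (2004).

\bibitem{rg} C.-H. Rhee and P. W. Glynn, Oper. Res. {\bf 63}, 1026 (2015).

\bibitem{flls} R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer,
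Phys. Rev. Lett. {\bf 106}, 150402 (2011).

\bibitem{lda} The local-density potential is not Lipschitz at $n=0$. If the
density of the solution lies in a fixed interval of positive values, a smooth
parametrization can be continued by constants outside that interval without
changing the solution.

\bibitem{scf} T. Ko and X. Li, arXiv:2107.01454; Y. Cai and M. Lindsey,
arXiv:2504.15816.

\bibitem{kerker} G. P. Kerker, Phys. Rev. B {\bf 23}, 3082 (1981).

\end{thebibliography}

\end{document}
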